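\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\X{{\mathcal X}}
\def\L{{\mathcal L}}
\def\O{{\mathcal O}}
\def\ddc{{\rm dd}^{\rm c}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\title[Finite energy is open and dense]{Finite energy is open and dense for birational maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 2$, we show that the space of birational maps $f:\P^2\to\P^2$ of degree $d$ contains a subset, open and dense for the Euclidean topology, on which
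\begin{itemize}
\item $f$ is algebraically stable,
\item $f$ satisfies the energy condition of Bedford and Diller, locally uniformly, and
\item the Green currents of $f$ give no mass to pluripolar sets.
\end{itemize}
In particular, the maps with pluripolar Green currents, which are generic in the families studied by Buff, are nowhere dense in the full parameter space.
\end{abstract}

\maketitle

Fix an integer $d\geq 2$. Let $\pi:\C^3-\{0\}\to\P^2$ be the projection and let $\omega$ be the Fubini--Study form, so that $\pi^*\omega=\ddc\log\|\cdot\|$ and $dV=\omega^2$ is a probability measure. The Fubini--Study distance is scaled to have diameter $1$. We write $\Bir_d$ for the quasi-projective variety of birational maps $\P^2\to\P^2$ of degree $d$. Unless the Zariski topology is mentioned, the words open and dense refer to the Euclidean topology.

For $f\in\Bir_d$, let $I^+$ and $I^-$ be the indeterminacy sets of $f$ and $f^{-1}$, and let $T^+$ and $T^-$ be their Green currents \cite{s}. The map $f$ is {\em algebraically stable} if $\deg f^n=d^n$ for all $n\geq 0$. This holds if and only if there is no {\em collision}, that is, no point of $I^-$ whose forward orbit reaches $I^+$. We set
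\[S(f)=\sum_{n\geq 0}\frac{1}{d^n}\bigl|\log\dist\bigl(f^n(I^-),I^+\bigr)\bigr|,\]
with $S(f)=+\infty$ if there is a collision. The {\em energy condition} of Eric Bedford and Jeffrey Diller is $S(f)<+\infty$. Under this condition the ergodic theory of $f$ is well understood \cite{bd,du,ddg}; see also \cite[\S 2.4]{jr}. The currents $T^\pm$ give no mass to pluripolar sets. The measure $T^+\wedge T^-$ is mixing and hyperbolic, has maximal entropy $\log d$, and describes the distribution of saddle points.

Charles Favre \cite{f} showed that an algebraically stable map may fail the energy condition. Xavier Buff \cite{b} then showed that failure can be the rule. In the one-parameter families of \cite{f} and \cite{dg}, collisions occur for a dense set of parameters, and Buff deduced that the Green currents are carried by pluripolar sets for a residual set of parameters.

There are several results in the other direction. Given $f$, the map $A\circ f$ is algebraically stable for very general $A\in\PGL_3$ (see \cite{cdx}), and it satisfies the energy condition for $A$ outside a pluripolar set \cite[Proposition 4.5]{bd}; see \cite{dtv} for higher dimensions. Mattias Jonsson and Paul Reschke \cite{jr} proved the energy condition for every algebraically stable $f\in\Bir_d$ defined over a number field. These results give dense sets of good maps, but say nothing about their interior. They leave room for an open subset of $\Bir_d$ in which collisions are dense and Buff's phenomenon is generic. Bifurcations of periodic points do fill open sets of parameters in several complex variables \cite{buz,du2}. Our aim is to show that collisions do not.

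\begin{theorem}\label{th_main}
There is an open and dense subset $W$ of $\Bir_d$ on which the series $S(f)$ and $S(f^{-1})$ converge locally uniformly. In particular, each of the following sets is nowhere dense in $\Bir_d$:
\begin{itemize}
\item the maps that are not algebraically stable,
\item the maps for which $T^+$ or $T^-$ charges a pluripolar set, and
\item the maps that are birationally conjugate to an automorphism of a projective surface.
\end{itemize}
\end{theorem}

We prove this for all families that are stable under composition with linear maps.

\begin{theorem}\label{th_family}
Let $\Lambda\subset\Bir_d$ be an irreducible locally closed subvariety such that
\begin{itemize}
\item $A\circ f\circ B\in\Lambda$ for all $f\in\Lambda$ and $A,B\in\PGL_3$, and
\item for general $f\in\Lambda$, neither $f$ nor $f^{-1}$ has infinitely near base points.
\end{itemize}
Then $S(f)$ and $S(f^{-1})$ converge locally uniformly on an open and dense subset of $\Lambda$.
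\end{theorem}

The first hypothesis cannot be dropped. The families of \cite{f,dg} depend on a real parameter, but there are complex algebraic examples too. Let $E$ be a smooth cubic. Three general points $p_j\in E$ with sum $3b$ are the base points of a quadratic map acting on $E$ as the translation by $b$, and the base points of its inverse are the $p_j-2b$ (see \cite{di2}). A very general product of two such maps is algebraically stable. Its base points lie on $E$, where it acts by a translation that varies with the parameters, so collisions are dense in this family.

The proof is by contradiction. Suppose that the orbits of a point $q\in I^-$ and of a point $p\in I^+$ depend badly on the parameter throughout an open set. Small changes of the parameter then steer these orbits into any attracting basin, so there are neither sinks nor sources. It follows that the periodic points move holomorphically, even through the indeterminacy points, and that they form a normal family. The limits of these motions fill the curve that is contracted to $q$. This is impossible at a parameter where $q$ crosses a stable manifold.

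The use of holomorphic motions goes back to Ma\~n\'e, Sad and Sullivan \cite{mss}. For H\'enon maps it is due to Romain Dujardin and Mikhail Lyubich \cite{dl}, from whom we borrow the observation that a normal motion preserves stable manifolds. In their setting, normality holds because the periodic points are bounded in $\C^2$. Here it comes from the ampleness of a line bundle. This is a variant of the inequalities used to bound heights of periodic points \cite{k,x,ms}.

\section{Generic maps}\label{sec_generic}

From now on, $\Lambda$ is as in Theorem \ref{th_family} and $f_t$ is the map corresponding to $t\in\Lambda$. We often omit $t$ from the notation. The inverses $f_t^{-1}$ form a family of the same kind, so each statement below has a {\em mirror} statement for $f^{-1}$.

After removing a proper Zariski closed subset, invariant under composition with linear maps, we may assume the following. The variety $\Lambda$ is smooth. The sets $I^+=\{p_1,\dots,p_r\}$ and $I^-=\{q_1,\dots,q_r\}$ consist of $r$ distinct points, which locally depend holomorphically on $t$. The family $(f_t)$ lifts to an isomorphism from the blow-up of $\Lambda\times\P^2$ along the $p_j$ to its blow-up along the $q_i$.

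The map $f$ then contracts an irreducible curve $C_i$ to each $q_i$, and $f^{-1}$ contracts an irreducible curve $C'_j$ to each $p_j$. We put $C=\bigcup C_i$ and $C'=\bigcup C'_j$. We have $I^+\subset C$ and $I^-\subset C'$, and $f:\P^2-C\to\P^2-C'$ is an isomorphism. The multiplicities $m_j$ of $f$ at the $p_j$ satisfy $\sum m_j=3(d-1)$.

Locally on $\Lambda$, we choose homogeneous lifts $F_t$ and $F_t^-$ of $f_t$ and $f_t^{-1}$, and lifts $\hat p_j$ and $\hat q_i$ of the base points, all holomorphic in $t$. The description by blow-ups gives a constant $K\geq 1$, locally uniform in $t$, such that for $\|z\|=1$ and $x=\pi(z)\notin I^+$,
\begin{gather}
K^{-1}\dist(x,I^+)^d\leq\|F(z)\|\leq K\dist(x,I^+),\label{eq_lift}\\
\|Df(x)\|\leq K/\dist(x,I^+)\quad\text{and}\quad|\Jac f(x)|\geq K^{-1}\dist\bigl(f(x),I^-\bigr).\label{eq_jac}
\end{gather}
Here $\Jac$ is the complex Jacobian. The value of $K$ will change from line to line.

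A {\em cycle} of $f$ is a periodic orbit that avoids $I^+$. One of its two multipliers may vanish. A {\em sink} of $f$ is an attracting cycle, and a {\em source} of $f$ is a sink of $f^{-1}$. A {\em chain} is a sequence $(x_k)_{k\in\Z}$ in $\P^2$ such that $x_{k+1}=f(x_k)$ whenever $x_k\notin I^+$, and $x_k=f^{-1}(x_{k+1})$ whenever $x_{k+1}\notin I^-$. These conditions read $F(x_k)\wedge x_{k+1}=F^-(x_{k+1})\wedge x_k=0$. Hence the chains of period dividing $n$ form a closed algebraic set $\Per_n\subset\Lambda\times(\P^2)^n$. Cycles of $f$, and cycles of $f^{-1}$ read backwards, are chains.

\begin{lemma}\label{lem_example}
There is $t\in\Lambda$ such that the forward orbit of each $q_i$ is Zariski dense and stays in a compact subset of $\P^2-C$.
\end{lemma}

\begin{proof}
Take $f\in\Lambda$. Composing with linear maps, we may assume that, in an affine chart, $0\notin C$, $f(0)=0$, $Df(0)={\rm id}$, and the $q_i$ lie in the chart and off the axes. Let $A_s=\diag(s,s^{\sqrt2})$ with $s>0$ small. Write the orbit of $A_s(q_i)$ under $A_s\circ f$ as $(s^k\xi_k,s^{\sqrt2k}\eta_k)_{k\geq1}$, so that $(\xi_1,\eta_1)=q_i$. As long as $(\xi_k,\eta_k)$ stays bounded,
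\[(\xi_{k+1},\eta_{k+1})=(\xi_k,\eta_k)+O\bigl(s^{(2-\sqrt2)k}\bigr).\]
So, for small $s$, the orbit stays near $0$ and $(\xi_k,\eta_k)$ converges to a point off the axes. Distinct monomials then decay at distinct exponential rates along the orbit, and no nonzero polynomial vanishes on it.
\end{proof}

We say that $t$ is {\em generic} if the forward orbits of the $q_i$ avoid $C$, the backward orbits of the $p_j$ avoid $C'$, and all these orbits are Zariski dense. This is a countable intersection of Zariski open conditions, which are nonempty by Lemma \ref{lem_example} and its mirror. So generic parameters are dense. For generic $t$,
\begin{itemize}
\item $f$ is algebraically stable, and the points $f^k(q_i)$ and $f^{-k}(p_j)$, $k\geq0$, are pairwise distinct,
\item for $n\geq 0$, the map $f^n$ is holomorphic near $C'_j$, and $f^n(C'_j)$ is an irreducible curve of degree $d^n\deg C'_j$, and
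\item no periodic chain meets $C\cup C'$.
\end{itemize}

Let $Z_n$ be the algebraic set of parameters for which $F_t^n(\hat q_i)=0$ for some $i$. The map $f_t$ is algebraically stable if and only if $t\notin\bigcup Z_n$.

\begin{lemma}\label{lem_codim}
The set $Z_n$ has codimension at least $2$ in $\Lambda$.
\end{lemma}

\begin{proof}
Fix $f\in\Lambda$ and $q\in I^-$. Let $B$ be the set of matrices $A\in\P^8$, invertible or not, such that $(AF)^n(A\hat q)=0$. Since $\Lambda$ is invariant under $\PGL_3$, it is enough to show that $\dim B\leq 6$. For this, it is enough to show that $B\cap\{\det=0\}$ has dimension at most $5$.

The matrices of rank $1$ form a set of dimension $4$. A matrix of rank $2$ is given by its kernel $a\in\P^2$, its image line $\ell$, and an isomorphism $M$ from the pencil of lines through $a$ to $\ell$. Those with $a\in I^-$ form a set of dimension $5$. Suppose that $a\notin I^-$. If $\ell$ avoids the finite set $E=I^+\cup\{f^{-1}(a)\}$, then $A\notin B$. The pairs $(a,\ell)$ for which $\ell$ meets $E$ form a set of dimension $3$. For such a pair, choose $x\in\ell-E$ and take $M$ close to the constant map with value $x$, in such a way that $A$ sends $q$ and a neighborhood of $f(x)$ into a small neighborhood of $x$ in $\ell$. Then $A\notin B$. So each of these pairs contributes a set of dimension at most $2$.
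\end{proof}

\begin{lemma}\label{lem_mult}
Let $V$ be an irreducible component of $\Per_n$ that dominates $\Lambda$. The trace and the determinant of $Df_t^n(x_0)$ are algebraically independent functions on the open subset of $V$ formed by the chains that avoid $I^+$.
\end{lemma}

\begin{proof}
Let $a=[1:0:0]$, $b=[0:0:1]$, $L^+=\{X_2=0\}$ and $L^-=\{X_0=0\}$. Take $f\in\Lambda$ and compose it on both sides with general linear maps. Then
\begin{itemize}
\item $a\notin C$, $f(a)\notin L^-$, and $f(L^+)$ is not tangent at $f(a)$ to the line joining this point to $b$,
\item $b\notin C'$, $f^{-1}(b)\notin L^+$, and $f^{-1}(L^-)$ is not tangent at $f^{-1}(b)$ to the line joining this point to $a$, and
\item $L^+$ avoids $I^+$, and $f(L^+)$ meets $L^-$ transversally, outside $C'$.
\end{itemize}
Let $A_s=\diag(s^{-1},1,s^{\sqrt2})$. The projection $V\to\Lambda$ is proper, hence onto, so $V$ contains a chain $(x_k(s))$ of $A_s\circ f$ for every $s>0$. Along a sequence $s\to0$, the points $x_k(s)$ and $A_s^{-1}x_{k+1}(s)$ converge to points $x_k$ and $y_k$. If $y_k\notin L^-$ then $x_{k+1}=a$, and if $y_k\neq b$ then $x_{k+1}\in L^+$. Thus $x_k=a$ implies $x_{k+1}=a$, and $y_k=b$ implies $y_{k-1}=b$. By periodicity, one of three cases occurs.
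\begin{itemize}
\item For all $k$, $x_k=a$. We use the chart $(X_1/X_0,X_2/X_0)$.
\item For all $k$, $y_k=b$. We use the chart $(X_0/X_2,X_1/X_2)$.
\item For all $k$, $x_k\in L^+-\{a\}$ and $y_k\in L^--\{b\}$. We use the chart $(X_0/X_1,X_2/X_1)$.
\end{itemize}
In each case $x_k\notin C$ and $y_k=f(x_k)$. By the choice of $f$, the upper left entry of the invertible matrix $Df(x_k)$ is nonzero. The map $A_s$ reads $\diag(s^\alpha,s^\beta)$, where $(\alpha,\beta)$ is respectively
\[(1,1+\sqrt2),\quad(-1-\sqrt2,-\sqrt2)\quad\text{or}\quad(-1,\sqrt2).\]
Since $\alpha<\beta$, the moduli of the trace and of the determinant are comparable to $s^{n\alpha}$ and $s^{n(\alpha+\beta)}$. These exponents are linearly independent over $\Q$. So any nonzero polynomial in the trace and the determinant has a single dominant monomial, and does not vanish for small $s$.
\end{proof}

\section{An ample line bundle}

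For $N\geq1$, let $\X_N\subset\Lambda\times(\P^2)^3$ be the closure of the set of points $\bigl(t,f_t^{-N}(x),x,f_t^N(x)\bigr)$, where the lifts of $x$ are not zeros of $F_t^N$ or $(F_t^-)^N$. Let $\L$ be the restriction to $\X_N$ of $\O(1,-3,1)$.

\begin{proposition}\label{prop_ample}
There are an integer $N\geq 1$ and a nonempty affine Zariski open set $\Lambda'\subset\Lambda$ such that $\L$ is ample over $\Lambda'$.
\end{proposition}

\begin{proof}
Choose a generic $t$ such that, for every $N$, the fiber of $\X_N$ over $t$ is the closure of the graph of $(f_t^{-N},f_t^N)$. This excludes only countably many proper subvarieties of $\Lambda$. Ampleness is an open condition in proper families, so it is enough to find $N$ such that $\L$ is ample on this fiber.

For an irreducible curve $\Gamma$ and $n\in\Z$, let $\delta_n(\Gamma)$ be the degree of $f^n(\Gamma)$, or $0$ if this is a point. Since $f^{-k}$ is a local isomorphism at $p_j$, induction on $n\geq 0$ gives
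\[\frac{\delta_n(\Gamma)}{d^n}=\delta_0(\Gamma)-\sum_{k<n}\sum_j\frac{m_j}{d^{k+1}}\mult_{f^{-k}(p_j)}\Gamma.\]
This sequence decreases to a limit $\alpha^+(\Gamma)\geq0$. We define $\alpha^-(\Gamma)$ in the same way for $f^{-1}$. The multiplicities of $\Gamma$ are at most $\delta_0(\Gamma)$ and $\sum m_j=3(d-1)$, so
\begin{equation}\label{eq_alpha}
\delta_{\pm n}-3\delta_0\leq d^n\alpha^\pm\leq\delta_{\pm n}.
\end{equation}

Let $Y_n$ be the blow-up of the points $f^{-k}(p_j)$ and $f^k(q_i)$, $0\leq k<n$. It resolves $f^n$ and $f^{-n}$. Let $H_{-n}$, $H_0$ and $H_n$ be the pullbacks to $Y_n$ of a line by $f^{-n}$, the identity and $f^n$. For $c>0$, the class $D_{n,c}=H_n+H_{-n}-cH_0$ satisfies
\[D_{n,c}^2=2d^{2n}-4cd^n+c^2+2\quad\text{and}\quad D_{n,c}\cdot H_0=2d^n-c.\]
Its degree is positive on the exceptional curves of $Y_n\to\P^2$, and it is $\delta_n+\delta_{-n}-c\delta_0$ on the strict transform of $\Gamma$.

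Fix $m$ so large that $D_{m,7}$ is big. Then $\delta_m+\delta_{-m}\geq7\delta_0$ for all but finitely many curves. By (\ref{eq_alpha}), we get $\alpha^++\alpha^-\geq d^{-m}\delta_0$ for all but finitely many curves.

We claim that no curve satisfies $\alpha^+=\alpha^-=0$. Such a curve is not one of the $C_i$ or $C'_j$, because $\alpha^-(C_i)=\deg C_i$ and $\alpha^+(C'_j)=\deg C'_j$. So its images by $f$ and $f^{-1}$ are curves with the same property, and these finitely many curves are permuted by $f^{-1}$. As $\alpha^+\neq\delta_0$, each of them contains a point $f^{-k}(p_j)$. Their union would contain the backward orbit of this point, which is Zariski dense. This proves the claim.

Hence there is $\eta>0$ such that $\alpha^++\alpha^-\geq\eta\delta_0$ for all curves, and (\ref{eq_alpha}) gives $\delta_N+\delta_{-N}\geq\eta d^N\delta_0$. For large $N$, the class $D_{N,3}$ is therefore ample by the Nakai--Moishezon criterion. It is the pullback of $\L$ under the surjection from $Y_N$ to the fiber of $\X_N$. So this surjection is finite and $\L$ is ample on the fiber.
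\end{proof}

We fix $N$ and $\Lambda'$. Shrinking $\Lambda'$, we also assume that for $t\in\Lambda'$ and all $i,j$,
\begin{equation}\label{eq_short}
q_i\notin C,\quad f(q_i)\notin C,\quad p_j\notin C'\quad\text{and}\quad f^{-1}(p_j)\notin C'.
\end{equation}
In what follows, $\Omega$ is a ball, relatively compact in a chart of $\Lambda'$. We choose the lifts on a neighborhood of $\overline\Omega$, scaled so that $\|F_t(z)\|\leq\|z\|^d$ and $\|F_t^-(z)\|\leq\|z\|^d$.

\section{Green currents in families}

The sequences $d^{-n}\log\|F_t^n\|$ and $d^{-n}\log\|(F_t^-)^n\|$ decrease to functions $G_t^+$ and $G_t^-$, which are psh in $(t,z)$. The Green currents are given by $\pi^*T_t^\pm=\ddc G_t^\pm$ (see \cite{s}). We need a volume estimate, in the spirit of \cite[\S6]{df}, which is uniform in $t$ and valid at collisions.

\begin{lemma}\label{lem_volume}
There is a constant $K$ such that for all $t\in\Omega$, all $m\geq0$ and all $\omega$-psh functions $w$ with $\sup w=0$,
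\[\int|w\circ f_t^{2m}|\,dV\leq K3^m.\]
\end{lemma}

\begin{proof}
Let $h=f^2$ and $\psi=-\log\dist\bigl(\cdot,I^-\cup f(I^-)\bigr)$. By (\ref{eq_short}), the map $f$ is Lipschitz near $I^-$, and the sets $I^-$ and $f(I^-)$ are at a distance bounded below on $\Omega$. So (\ref{eq_jac}) gives
\[|\Jac h|\geq K^{-1}\dist(h,I^-)\dist\bigl(h,f(I^-)\bigr),\quad\text{whence}\quad\log|\Jac h|\geq-\psi\circ h-K.\]
Let $B_k=\int\psi\circ h^k\,dV$, which is finite. For any function $\phi\geq0$, we have $\int e^{\phi\circ h^m}|\Jac h^m|^2dV=\int e^\phi dV$, because $h^m$ is birational. Jensen's inequality and the chain rule yield
\begin{equation}\label{eq_jensen}
\int\phi\circ h^m\,dV\leq\log\int e^\phi\,dV+2(B_1+\dots+B_m)+Km.
\end{equation}
The function $e^{3\psi}$ is integrable, uniformly in $t$. With $\phi=3\psi$ we get $B_m\leq2(B_1+\dots+B_{m-1})+Km$, and so $B_1+\dots+B_m\leq K3^m$. By the uniform version of Skoda's theorem \cite{z}, there is $\alpha>0$ such that $\int e^{\alpha|w|}dV$ is bounded independently of $w$. It remains to apply (\ref{eq_jensen}) with $\phi=\alpha|w|$.
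\end{proof}

\begin{proposition}\label{prop_green}
The map $t\mapsto G_t^+\in L^1_{\rm loc}$ is continuous on $\Omega$. If $t\in\Omega$ and $(R_m)$ is a sequence of positive closed $(1,1)$-currents of mass $1$, then $(d^{-1}f_t^*)^{2m}R_m\to T_t^+$.
\end{proposition}

\begin{proof}
The $\omega$-psh function $g_m=d^{-2m}\log\|F_t^{2m}\|-\log\|\cdot\|$ depends continuously on $t$ in $L^1(\P^2)$. We have $g_{m+1}-g_m=d^{-2m}g_1\circ f_t^{2m}$. By Lemma \ref{lem_volume}, this has $L^1$-norm at most $K(3/4)^m$, which gives the first assertion. If $w_m$ is the potential of $R_m$ with $\sup w_m=0$, then $g_m+d^{-2m}w_m\circ f_t^{2m}$ is a potential of $(d^{-1}f_t^*)^{2m}R_m$. The same lemma gives the second assertion.
\end{proof}

The functions that we have to study are
\[u_i(t)=G_t^+\bigl(\hat q_i(t)\bigr)\quad\text{and}\quad v_j(t)=G_t^-\bigl(\hat p_j(t)\bigr).\]
They are defined locally on all of $\Lambda$, up to pluriharmonic functions. We have
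\begin{equation}\label{eq_series}
u_i=\log\|\hat q_i\|+\sum_{n\geq0}\frac{1}{d^{n+1}}\log\|F(z_n)\|,
\end{equation}
where $z_n$ is a unit vector above $f^n(q_i)$. In particular, $u_i$ is finite and continuous on any open set on which the orbit of $q_i$ stays at a distance bounded below from $I^+$. The $u_i$ are finite at the parameter of Lemma \ref{lem_example} and $\Lambda$ is connected, so they are psh and not identically $-\infty$. The same holds for the $v_j$.

The next lemma is a version with parameters of the symmetry of the energy condition, which goes back to \cite{di1}.

\begin{lemma}\label{lem_sym}
If all the $u_i$, or all the $v_j$, are finite and continuous on an open set, then $S(f_t)$ and $S(f_t^{-1})$ converge locally uniformly on this set.
\end{lemma}

\begin{proof}
Suppose that the $u_i$ are finite and continuous. Then there is no collision. The terms of (\ref{eq_series}) are continuous and nonpositive, so the series converges locally uniformly by Dini's theorem. By (\ref{eq_lift}), so does $S(f_t)$.

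Let $\delta_k=\dist\bigl(f^k(I^-),I^+\bigr)$ and $c=1/(2K)$, with $K$ as in (\ref{eq_jac}). If $\dist(y,q_i)<\prod_{l=0}^nc\delta_l$, then by induction
\[\dist\bigl(f^k(y),f^k(q_i)\bigr)<\prod_{l=k}^nc\delta_l\leq\delta_k/2\quad\text{for }0\leq k\leq n.\]
In particular $y\notin f^{-n}(I^+)$. Thus $\bigl|\log\dist\bigl(f^{-n}(I^+),I^-\bigr)\bigr|\leq\sum_{l\leq n}|\log c\delta_l|$, and $S(f_t^{-1})$ converges locally uniformly too. The case of the $v_j$ is the mirror statement.
\end{proof}

\section{The case without sinks or sources}

A {\em holomorphic chain} is a sequence of holomorphic maps $x_k:\Omega\to\P^2$, $k\in\Z$, such that $\bigl(x_k(t)\bigr)$ is a chain of $f_t$ for every $t\in\Omega$.

\begin{proposition}\label{prop_motion}
Suppose that no map $f_t$, $t\in\Omega$, has a sink or a source. Then
\begin{itemize}
\item every cycle of $f_t$ or $f_t^{-1}$, $t\in\Omega$, is a saddle,
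\item every such cycle is the value at $t$ of a periodic holomorphic chain, and
\item the maps $x_k$ that occur in periodic holomorphic chains form an equicontinuous family.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a cycle of $f_t$ of period $n$. Its points are isolated fixed points of $f_t^n$. Otherwise there would be a curve $\Gamma$ of fixed points. The degrees $\delta_k$ of the curves $f_t^k(\Gamma)$ would form a positive periodic sequence, and the ampleness of $\L$ would give $\delta_{k+N}+\delta_{k-N}>3\delta_k$. This is absurd when $\delta_k$ is maximal. Near the cycle, $\Per_n$ is the set $\{f_t^n(x)=x\}$, defined by two equations. So each of its local components is finite over $\Lambda$ and dominates $\Lambda$.

Suppose that the cycle has a multiplier of modulus $1$. On a branched cover of $\Per_n$, the multipliers become holomorphic functions $\lambda_1,\lambda_2$. Take a local irreducible component of this cover through the point where $|\lambda_1|=1$. By Lemma \ref{lem_mult}, the smooth points at which $d\lambda_1\wedge d\lambda_2\neq0$ form a connected, dense open subset of this component. Since $\lambda_1$ is an open map, this subset contains points with $|\lambda_1|<1$ and points with $|\lambda_1|>1$, hence a point with $|\lambda_1|=1$. The map $(\lambda_1,\lambda_2)$ is open at this point. So there is a nearby cycle whose multipliers both have modulus $<1$, or both have modulus $>1$. It is a sink or a source, which is excluded. Together with the mirror argument, this proves the first assertion.

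If $t\notin Z_n$, a chain of period dividing $n$ cannot meet both $I^-$ and $I^+$. So it is a cycle of $f_t$ or of $f_t^{-1}$, and $1$ is not a multiplier. By the implicit function theorem, the proper map $\Per_n\to\Lambda$ is a covering over $\Omega-Z_n$. By Lemma \ref{lem_codim}, the set $\Omega-Z_n$ is simply connected. Hence this covering is a union of holomorphic sections $(x_k)$. We now bound the derivatives of any holomorphic section $(x_k)$ over $\Omega-Z_n$, independently of $n$ and of the section.

For generic $t$, the chain $\bigl(x_k(t)\bigr)$ avoids $I^+\cup I^-$. By continuity, the maps
\[\sigma_k(t)=\bigl(t,x_{k-N}(t),x_k(t),x_{k+N}(t)\bigr)\]
take their values in $\X_N$. Over $\Lambda'$, some power $\L^\ell$ is generated by a finite family $s$ of sections. For the metric induced by the Fubini--Study metrics, there is a constant $M$ such that $\bigl|\log\|s\|\bigr|\leq\ell M$ over $\overline\Omega$.

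Let $\Delta\subset\Omega-Z_n$ be a closed affine disk of radius $\rho$. Choose holomorphic lifts $\hat x_k$ of the $x_k$ near $\Delta$, periodic in $k$, and put $w_k=\log\|\hat x_k\|$. These lifts trivialize $\sigma_k^*\L$, and $s\circ\sigma_k$ becomes a holomorphic vector $s_k$. The function $\phi_k=\ell^{-1}\log\|s_k\|$ is subharmonic, and
\[\bigl|3w_k-w_{k+N}-w_{k-N}+\phi_k\bigr|\leq M.\]
Let $\theta=(3-\sqrt5)/2$ and $\kappa_l=\theta^{|l|}/\sqrt5$. The $\kappa_l$ are positive, their sum is $1$, and $3\kappa_l-\kappa_{l+1}-\kappa_{l-1}$ equals $1$ for $l=0$ and $0$ otherwise. Averaging the inequalities with these weights gives
\[|w_k+\psi_k|\leq M,\quad\text{where}\quad\psi_k=\sum_{l\in\Z}\kappa_l\,\phi_{k+lN}\]
is subharmonic. Let $h$ be the harmonic function on $\Delta$ equal to $w_k$ on the boundary. The maximum principle gives $w_k\leq h$ and $\psi_k+h\leq M$. Therefore $-2M\leq w_k-h\leq0$. Dividing $\hat x_k$ by a holomorphic function of modulus $e^h$, we obtain a lift of $x_k$ whose norm lies between $e^{-2M}$ and $1$. By Cauchy's estimate, the derivative of $x_k$ along $\Delta$ at its center is at most $Ke^{2M}/\rho$.

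Since $Z_n$ has codimension at least $2$, almost every disk with a given direction avoids it. So the $x_k$ are Lipschitz on compact subsets of $\Omega$, away from $Z_n$, with uniform constants. They therefore extend holomorphically to $\Omega$, with the same bounds. This proves the third assertion. Finally, a saddle cycle at any $t\in\Omega$ can be followed holomorphically near $t$, and this continuation agrees with one of the sections. This proves the second assertion.
\end{proof}

\section{Orbits of indeterminacy points}

In this section we fix $i$ and $j$, and we write $q=q_i$, $p=p_j$, $u=u_i$ and $v=v_j$. We put $q^n(t)=f_t^n\bigl(q(t)\bigr)$ and $u^{(n)}=d^{-n}\log\|F^n(\hat q)\|$, so that $u^{(n)}$ decreases to $u$.

The first lemma replaces Montel's theorem. Its proof adapts a potential-theoretic argument of Eremenko and Sodin \cite{es}.

\begin{lemma}\label{lem_montel}
If $u$ is not pluriharmonic on $\Omega$, there is $t\in\Omega$ such that $f_t$ is algebraically stable and $q(t)$ is periodic.
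\end{lemma}

\begin{proof}
Let $P$ be a homogeneous equation of $C_i$, of degree $e$, holomorphic in $t$. Suppose that $P\bigl(F^n(\hat q)\bigr)$ vanishes somewhere in $\Omega$. By Lemma \ref{lem_codim}, it vanishes at an algebraically stable parameter. There $f^n(q)\in C_i-I^+$, and so $f^{n+1}(q)=q$.

Otherwise, the functions $h_n=(ed^n)^{-1}\log\bigl|P\bigl(F^n(\hat q)\bigr)\bigr|$ are pluriharmonic and uniformly bounded above. Fix $t$ with $u(t)>-\infty$, and let $z_n$ be a unit vector above $q^n(t)$. By (\ref{eq_series}) and (\ref{eq_lift}), we have $\log\dist\bigl(q^n(t),I^+\bigr)=o(d^n)$. Let $l\in\{1,2\}$. By (\ref{eq_short}), the common zeros of $P$ and $P\circ F^l$ lie in $I^+$. The \L ojasiewicz inequality then gives
\[\log\max\bigl(|P(z_n)|,|P\circ F^l(z_n)|\bigr)=o(d^n).\]
Since $h_{n+k}(t)=u^{(n)}(t)+(ed^{n+k})^{-1}\log|P\circ F^k(z_n)|$, it follows that
\[\max\bigl(h_n(t),h_{n+l}(t)\bigr)\longrightarrow u(t).\]

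Along a subsequence, each of $h_n$, $h_{n+1}$ and $h_{n+2}$ converges to a pluriharmonic function or to $-\infty$. The maximum of any two of these three limits is equal to $u$ almost everywhere. So at almost every point at least two of them are equal to $u$. Two of them thus coincide on a set of positive measure, hence everywhere. Their maximum $u$ is then pluriharmonic, contrary to the hypothesis.
\end{proof}

Let $Q^+$ be the closure in $\Omega\times\P^2$ of the set of points $\bigl(t,q^n(t)\bigr)$, where $n\geq0$ and $f_t$ is algebraically stable. Let $Q_t^+\subset\P^2$ be its fiber over $t$. By continuity, $f_t(Q_t^+-I^+)\subset Q_t^+$. We define $Q^-$ in the same way with the backward orbit of $p$.

\begin{lemma}\label{lem_steer}
If $u$ is not pluriharmonic on any nonempty open subset of $\Omega$, then $\supp T_t^-\subset Q_t^+$ for all $t\in\Omega$.
\end{lemma}

\begin{proof}
The set $Q^+$ is closed, and $T_t^-$ depends continuously on $t$ by the mirror of Proposition \ref{prop_green}. So it is enough to treat a generic parameter $t_0$. We write $f=f_{t_0}$ and $f_*=(f^{-1})^*$.

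By Fubini's theorem and Lemma \ref{lem_codim}, there are affine disks $\Delta_k$ tending to $\{t_0\}$ that avoid $\bigcup Z_n$ and on which $u$ is subharmonic, not identically $-\infty$, and not harmonic. Choose test functions $\chi_k\geq0$ on $\Delta_k$ with $\int\chi_k\,\ddc u=1$. Define positive currents on $\P^2$ by
\[\langle R_{k,n},\varphi\rangle=\frac1{d^n}\int_{\Delta_k}\chi_k\,(q^n)^*\varphi.\]
On $\Delta_k$ we have $d^{-n}(q^n)^*\omega=\ddc u^{(n)}\to\ddc u$. So, for fixed $k$, the mass of $R_{k,n}$ tends to $1$. By the Cauchy--Schwarz inequality, the integral of $\|(q^n)'\|$ over $\supp\chi_k$ is $O(d^{n/2})$. Choose $n_k\geq k$ so large that, for all $n\geq n_k-k$, the mass of $R_{k,n}$ is within $1/k$ of $1$ and
\begin{equation}\label{eq_length}
\frac{\|\chi_k\|_{C^1}}{d^n}\int_{\supp\chi_k}\bigl(1+\|(q^n)'\|\bigr)\leq\frac1k.
\end{equation}
After extraction, $R_{k,n_k-m}$ converges to a current $R_m$ for every $m\geq0$. Each $R_m$ is positive, has mass $1$ and is supported in $Q^+_{t_0}$. It is closed by Stokes' formula and (\ref{eq_length}).

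Let $\varphi$ be a smooth $(1,1)$-form with compact support in $\P^2-C'(t_0)$. For $t$ near $t_0$, the forms $f_t^*\varphi$ are smooth, have compact support in $\P^2-C(t_0)$, and depend smoothly on $t$. Differentiating $q^{n+1}(t)=f_t\bigl(q^n(t)\bigr)$, we find on $\Delta_k$, as $k\to\infty$ and uniformly in $n$,
\[\bigl|(q^{n+1})^*\varphi-(q^n)^*f^*\varphi\bigr|\leq o(1)\,\|(q^n)'\|^2+O\bigl(1+\|(q^n)'\|\bigr).\]
With (\ref{eq_length}), this shows that $R_m=d^{-1}f_*R_{m+1}$ outside $C'$.

Suppose that no $R_m$ charges $C'$. Then $R_m\leq d^{-1}f_*R_{m+1}$, and equality holds because the masses are equal. So $R_0=(d^{-1}f_*)^{2m}R_{2m}$ for all $m$. The mirror of Proposition \ref{prop_green} gives $R_0=T^-_{t_0}$, and we are done.

Suppose that some $R_m$ charges $C'$. By Siu's theorem, its support contains a curve $C'_l$. Since $t_0$ is generic, $Q^+_{t_0}$ contains all the curves $f^n(C'_l)$, and these carry the currents $(f_*)^n[C'_l]$. For even $n$, the normalized currents converge to $T^-_{t_0}$, and we are done again.
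\end{proof}

We say that $q$ is {\em wild} on $\Omega$ if there is no nonempty open subset of $\Omega$ on which $u$ is finite and continuous. Wildness of $p$ is defined in the same way with $v$.

\begin{proposition}\label{prop_sink}
Suppose that $q$ and $p$ are both wild on $\Omega$. Then for every $t\in\Omega$,
\begin{itemize}
\item $C'_j(t)\subset Q_t^+$ and $C_i(t)\subset Q_t^-$, and
\item $f_t$ has no sink and no source.
\end{itemize}
\end{proposition}

\begin{proof}
By symmetry, it is enough to deal with $Q^+$ and with sinks.

Suppose that a point $x_0\in C'_j(t_0)$ is not in $Q^+_{t_0}$. Since $Q^+$ is closed, we may take for $x_0$ a smooth point of $C'_j(t_0)$ outside $I^-$. It extends to a holomorphic point $x(t)\in C'_j(t)$, with a holomorphic lift $\hat x(t)$. By Lemma \ref{lem_steer}, the current $T_t^-$ vanishes on a fixed neighborhood of $x_0$ for all $t$ near $t_0$. So $G_t^-$ is pluriharmonic near $\hat x(t_0)$. The mean value property and the mirror of Proposition \ref{prop_green} show that $G_t^-\bigl(\hat x(t)\bigr)$ is finite and continuous in $t$. Now $F_t^-\bigl(\hat x(t)\bigr)=c(t)\hat p(t)$, where $c$ is holomorphic and does not vanish. Hence
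\[v(t)=d\cdot G_t^-\bigl(\hat x(t)\bigr)-\log|c(t)|\]
is finite and continuous near $t_0$. This contradicts the wildness of $p$.

Suppose now that some $f=f_{t_0}$ has a sink, of period $n$. Sinks persist, so we may assume that $t_0$ is generic. Then the cycle avoids $C$. Let $B$ be a small ball around one of its points, contained in the basin. The curves $\Gamma_k=f^k(C'_j)$, $k\geq0$, are distinct and irreducible, and they lie in $Q_{t_0}^+$. We claim that one of them meets $B$.

Assume the contrary. The curve $C'_j$ meets each $C_l$, outside $I^+$, so $f^k(q_l)\in\Gamma_{k+1}$. Therefore all the maps $f^{-m}$, $m\geq 0$, are holomorphic on $B$. The set $f^{-m}(B)$ avoids $\Gamma_k$, because $f^m$ is holomorphic near $\Gamma_k$ and sends it to $\Gamma_{k+m}$. By \cite[Appendix]{rr}, the germ of $f^n$ at the sink is conjugate, by a local biholomorphism $\phi$, to a polynomial automorphism $L$ of $\C^2$ all of whose orbits tend to $0$. The maps $f^{-nm}\circ\phi\circ L^m$ patch together to a holomorphic map $\Psi:\C^2\to\P^2$. Its image has nonempty interior and avoids every $\Gamma_k$.

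Let $P_k$ be an equation of $\Gamma_k$, of degree $e_k$. The three functions $(P_k^{e_0}/P_0^{e_k})\circ\Psi$, $k=1,2,3$, are entire, have no zeros, and are algebraically dependent. By Borel's theorem, a nontrivial linear relation between entire functions without zeros forces two of them to be proportional. Applied to monomials in our three functions, this gives a nontrivial multiplicative relation between $P_0,\dots,P_3$. This is impossible, and the claim follows.

Thus $Q_{t_0}^+$ meets $B$. So there are $m\geq0$ and an algebraically stable parameter $t_1$, as close to $t_0$ as we wish, such that $q^m(t_1)\in B$. For all $t$ near $t_1$, the orbit of $q(t)$ then converges to the sink of $f_t$, and it stays at a distance bounded below from $I^+$. This contradicts the wildness of $q$.
\end{proof}

\section{Density of robust finite energy}

\begin{proposition}\label{prop_key}
The points $q=q_i$ and $p=p_j$ cannot both be wild on $\Omega$.
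\end{proposition}

\begin{proof}
Suppose that they are. By Proposition \ref{prop_sink}, we may apply Proposition \ref{prop_motion}. Let $\mathcal M$ be the closure of the set of periodic holomorphic chains, for locally uniform convergence of each term. It is a compact, shift-invariant set of holomorphic chains, whose terms form an equicontinuous family. Hence
\[J=\bigl\{\bigl(t,x_0(t)\bigr)~;~t\in\Omega,\ (x_k)\in\mathcal M\bigr\}\]
is closed in $\Omega\times\P^2$. If $(t,x)\in J$ and $x\notin I^-$, then $\bigl(t,f_t^{-1}(x)\bigr)\in J$.

By the mirror of Lemma \ref{lem_montel}, applied to small balls, $p(t)$ belongs to a cycle of $f_t^{-1}$ for a dense set of $t$. So $J$ contains the graph of $p$, and therefore $J\supset Q^-$. By Proposition \ref{prop_sink},
\begin{equation}\label{eq_fill}
\{t\}\times C_i(t)\subset J\quad\text{for all }t\in\Omega.
\end{equation}

Lemma \ref{lem_montel} provides $t_1\in\Omega$ such that $q(t_1)$ belongs to a cycle of $f_{t_1}$. This cycle is a saddle. For $t$ near $t_1$, let $W_t^s$ be the local stable manifold of the continuation of the periodic point $q(t_1)$. It is a smooth curve, which depends holomorphically on $t$. It contains every point near $q(t_1)$ whose forward orbit follows the cycle closely enough for all time. Choose local coordinates $(\xi,\eta)$ centered at $q(t)$, holomorphic in $t$, with $|\xi|\leq 1$ and such that
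\[W_t^s=\{\eta=\eps(t)\},\quad\text{where}\quad\eps(t_1)=0.\]
The function $\eps$ is not identically zero. Otherwise the orbit of $q(t)$ would follow the saddle for all $t$ near $t_1$, and $q$ would not be wild. Take a disk through $t_1$, with a coordinate $\tau$ centered at $t_1$, on which
\[\eps(\tau)=c\tau^m+O(\tau^{m+1})\quad\text{with}\quad c\neq0.\]

Let $(x_k)\in\mathcal M$ satisfy $x_0(t_1)=q(t_1)$. At $t_1$, the points $x_k$, $k\geq0$, run through the cycle. By equicontinuity, there is $\rho>0$, independent of the chain, such that these points stay close to the cycle for $|\tau|\leq\rho$. In particular they avoid $I^+$ and form the forward orbit of $x_0(\tau)$. Therefore
\begin{equation}\label{eq_stable}
x_0(\tau)\in W_\tau^s\quad\text{for }|\tau|\leq\rho.
\end{equation}

The map $f_{t_1}$ sends $C_i(t_1)-I^+$ onto all but finitely many points of the exceptional curve of the blow-up of $q(t_1)$. So we can find arbitrarily small slopes $\kappa\neq0$ and points $y\in C_i(t_1)-I^+$ such that, near $(t_1,y)$,
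\[\eta\circ f_t=g\cdot(\xi\circ f_t)\quad\text{with }g\text{ holomorphic and }g(t_1,y)=\kappa.\]
By (\ref{eq_fill}), there is $(x_k)\in\mathcal M$ with $x_{-1}(t_1)=y$, and then $x_0(t_1)=q(t_1)$. By (\ref{eq_stable}), for $\tau$ near $0$,
\[\eps(\tau)=g\bigl(\tau,x_{-1}(\tau)\bigr)\,\xi\bigl(x_0(\tau)\bigr),\quad\text{whence}\quad\xi\bigl(x_0(\tau)\bigr)=\frac c\kappa\,\tau^m+O(\tau^{m+1}).\]
But $\xi\circ x_0$ is holomorphic and bounded by $1$ for $|\tau|\leq\rho$. Cauchy's estimate gives $|c/\kappa|\leq\rho^{-m}$, which is false for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_family}]
Take a ball $\Omega$ as above. Let $U_i$ and $V_j$ be the largest open subsets of $\Omega$ on which $u_i$ and $v_j$, respectively, are finite and continuous. On a ball disjoint from $U_i\cup V_j$, both $q_i$ and $p_j$ would be wild. So $U_i\cup V_j$ is dense by Proposition \ref{prop_key}, and the set
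\[\bigcap_{i,j}\,(U_i\cup V_j)=\Bigl(\bigcap_iU_i\Bigr)\cup\Bigl(\bigcap_jV_j\Bigr)\]
is open and dense in $\Omega$. By Lemma \ref{lem_sym}, both series converge locally uniformly on it. The balls $\Omega$ cover $\Lambda'$, which is open and dense in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The group $\PGL_3\times\PGL_3$ is connected, so it preserves each irreducible component of $\Bir_d$. By \cite[Theorem 1]{bcm}, the general element of each component has no infinitely near base point. Inversion is a Zariski homeomorphism of $\Bir_d$ (see \cite{bf}), so the same holds for the inverse of the general element. We apply Theorem \ref{th_family} to each component, with its intersections with the other components removed. The union of the resulting open sets is the required set $W$.

A map $f\in W$ is algebraically stable, and its Green currents do not charge pluripolar sets \cite{bd,ddg}. Its dynamical degree is the integer $d\geq2$. The dynamical degree is a birational invariant, and that of an automorphism is an algebraic unit, so $f$ is not conjugate to an automorphism. The three sets in the statement are therefore contained in the complement of $W$, which is closed and has empty interior.
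\end{proof}

\end{document}
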